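# Density and pore structure of thick planar networks of flexible fibers

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Niskanen–Alava model of fiber deposition is analyzed rigorously. For every fiber length $l$ and flexibility $F$, the bulk void ratio is of order $\min(l,1/F)$. For long fibers the density is $F/[F+K(F)]$, where $K$ is continuous and positive up to both limits $F=0$ and $F=\infty$. Pore heights become exponential for long stiff fibers. For large integer $F$ they become geometric with an explicit ratio, and for long fibers the unbonded fraction of the fiber surface is then $(\sqrt5-1)/2$ times the porosity. The bulk structure of flexible fibers sets in only at a coverage of order $F^2$, and surface roughness is not a decreasing function of $F$.

---

Paper, nonwovens and nanowire films are made by laying long fibers on top of one another, and their strength and permeability depend on how closely the fibers settle. Niskanen and Alava [1] introduced a lattice model in which each fiber drapes over the deposit with a bounded slope. Their simulations indicated that a thick network of long fibers is described by one flexibility number $F$, and that its roughness decays exponentially with $F$. Hellén, Alava and Niskanen [2] then found, also numerically, exponentially distributed pore heights and a crossover to bulk structure at the coverage $c_0\approx1+2F$. Later simulations addressed kinetic roughening [3] and the percolation of stacked sticks [4]; Ref. [5] is a review. Analytical theories of pores and contacts [6,7] treat the sheet as a stack of random layers. To our knowledge, neither the density nor the pore distribution has been derived from the deposition rule itself.

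In this Letter we prove the high-coverage scaling law for the density and find the asymptotic form of the scaling function at both ends. We obtain the exact pore distributions in the stiff and flexible limits. We also show that the empirical laws for crossover coverage and roughness fail at large $F$. The starting point is the path representation and superadditivity familiar from ballistic deposition [8].

We work on the infinite square lattice. Fibers have unit width and thickness, so $F=w_fT_f/t_f>0$ is the largest allowed step. Every segment $S$ of $l\ge2$ consecutive cells in a row or column receives fibers as an independent Poisson process of rate $1/(2l)$. Each cell is covered at unit rate, so time equals the mean coverage $c$. We also allow $l=\infty$, where whole rows and columns arrive at rate $1/2$. Two neighboring cells are covered together at rate $\alpha=(1-1/l)/2$, and each is covered without the other at rate $\beta=(1+1/l)/2$.

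Starting from $h_0=0$, a fiber arriving on $S$ changes the surface height by the rule

$$h(x)\to 1+\max_{y\in S}\,[\,h(y)-F|x-y|\,],\qquad x\in S,\tag{1}$$

where $|\cdot|$ is the $\ell^1$ distance. The increase of $h(x)$ is $1+P(x)$, where $P(x)\ge0$ is the height of the pore left under the fiber. We set $P=0$ off $S$. Equation (1) implies the following fact.

$(*)$ If $P(x)>0$, then just after the arrival a neighbor of $x$ in $S$ is higher than $x$ by exactly $F$.

The mean thickness is $m(c)=\mathbb E h_c(0)$ and the squared roughness is $\sigma^2=\operatorname{Var}h_c(0)$. The pore distribution $\mu_c$ assigns to a set $1/c$ times the expected number of arrivals at the origin, up to time $c$, with $P$ in that set. Thus $m(c)=c\,(1+\int P\,d\mu_c)$. The coordination number of Ref. [1], the bonded fraction of the fiber surface, is $\bar n=\mu_c(\{0\})+O(1/c)$, the error being due to the substrate. The bulk density is $\rho=1/v$, where $v=\lim m(c)/c$. Below, $C$ denotes positive constants that do not depend on $l$, $F$ or $c$ unless stated.

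A *path* starts from a cell at time $c$ and runs backwards to time $0$. When a fiber arrives on its current cell, the path may collect the fiber and move along it. Its score is the number of fibers collected minus $F$ times its length. By iteration of Eq. (1), $h_c(x)$ is the best score of a path from $x$.

Joining best paths shows that $h_{c+c'}(0)$ is at least the sum of independent copies of $h_c(0)$ and $h_{c'}(0)$. Hence $v=\sup_c m(c)/c$ exists, and by the law of large numbers $h_c(0)/c\to v$ in mean. Clearly $v$ is nonincreasing in $F$.

The density obeys three laws. First, for all $l$ and $F$,

$$C^{-1}\min(l,1/F)\le 1/\rho-1\le C\min(l,1/F).\tag{2}$$

Second, let $K(F)$ be the value of $F(1/\rho-1)$ at $l=\infty$. Then $K$ extends to a positive continuous function on $[0,\infty]$, with $1/2\le K(0)\le e^2/4$, and

$$F(1/\rho-1)-K(F)\to0\quad\text{uniformly as }\min(l,lF)\to\infty .\tag{3}$$

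Third, there are constants $\kappa_l>0$, with $\kappa_\infty=K(\infty)$, such that

$$F(1/\rho-1)\to\kappa_l\quad\text{as }F\to\infty,\text{ uniformly in }l.\tag{4}$$

Equation (3) is the scaling hypothesis of Ref. [1] for the density, with the added condition $lF\gg1$. By Eq. (2) that condition cannot be dropped.

The derivation begins with moment bounds. Sum $e^{\theta\,\mathrm{score}}$ over paths that collect $n$ fibers. The ordered arrival times contribute $c^n/n!$, and each move contributes at most $\min(l,\coth(\theta F/2))$. Therefore

$$\mathbb E e^{\theta h_c(0)}\le\exp[\,c\,e^\theta\min(l,\coth(\theta F/2))\,].\tag{5}$$

We also need the envelope $\hat h_c=\max_y[h_c(y)-F|y|]$, in which the path may make an initial move at the usual cost. That move can be taken to the nearest cell of the first fiber. The first fiber then contributes

$$\sum_S\frac{e^{-F\,\mathrm{dist}(0,S)}}{2l}\le\Big(1+\frac2{lF}\Big)\coth(F/2),$$

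and so

$$\mathbb E e^{\hat h_c}\le3\exp[\,e\,c\coth(F/2)\,]\qquad(lF\ge1).\tag{6}$$

For flexible fibers these bounds are too weak, and we use a function that pores cannot increase. Let $F\ge1$ and $\theta=6/F$. Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$, and put

$$W(h)=e^{\theta h(0)}\prod_{|y|=1}\chi\!\left(\frac{h(y)-h(0)}F\right).$$

After an arrival on $S$, the new value of $W$ is at most $W(h+1_S)$. Indeed, a pore at the origin makes $W$ vanish by $(*)$, and pores at its neighbors can only lower $W$. Each cell is covered at unit rate, and $\sum_x\partial W/\partial h(x)=\theta W$. Taylor's formula therefore gives

$$\frac{d}{dc}\mathbb EW\le\theta\,\mathbb EW+CF^{-2}\,\mathbb Ee^{\theta h(0)} .$$

Either $W=e^{\theta h(0)}$ or some neighbor is higher than the origin by more than $F/2$. By translation invariance, $\mathbb Ee^{\theta h(0)}\le\mathbb EW+4e^{-3}\,\mathbb Ee^{\theta h(0)}$. These moments are finite by Eq. (5), so $\mathbb Ee^{\theta h(0)}\le2\,\mathbb EW$. Integration yields

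$$\mathbb E\,e^{6[h_c(0)-c]/F}\le2e^{Cc/F^2}\qquad(F\ge1).\tag{7}$$

Jensen's inequality, applied to Eq. (7) for $F\ge1$ and to Eq. (5) with $\theta=1$ for $F\le1$, proves the upper bound in Eq. (2).

Next we consider sequences $(l_j,F_j)$ of three kinds.

- (a) $F_j\to F\in(0,\infty)$ and $l_j\to\infty$. Time and height are not rescaled.
- (b) $F_j\to\infty$ and $l_j\to l\in\{2,3,\dots,\infty\}$. Time is measured in units of $F_j^2$, and $h-c$ in units of $F_j$.
- (c) $F_j\to0$ and $l_jF_j\to\infty$. Time is measured in units of $F_j$, and height is not rescaled.

Horizontal distance is measured so that unit length costs unit height. In these units let $H_j(s)$ be the envelope at time $s$, and let $H_j'(s)$ be the envelope with the cost of length halved. The growth rate $\lambda_j$ equals $v$, $F_j(v-1)$ and $F_jv$ in the three cases. For large $j$,

$$\mathbb Ee^{H_j'(s)}\le Ce^{Cs}.\tag{8}$$

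In cases (a) and (c) this is Eq. (6), with $C$ depending on $F$ in case (a). In case (b) it follows from Eq. (7) at flexibility $F_j/2$, summed over the starting cell, and it holds even with $12H_j'$ in the exponent.

A path longer than $R$ scores at most $H'_j(s)-R/2$. Long paths are thus negligible uniformly in $j$, and $H_j(s)$ converges in law to a limit $H(s)$ that can be identified from paths of bounded length.

In case (a), the probability that a fiber ends inside a given bounded region tends to zero. The limit is the envelope for $l=\infty$.

In case (b), the centered local coverages converge to Brownian motions $B_u(x)$ of unit variance. For distinct cells the covariance per unit time is $(1-|x-y|/l)^+/2$ if they lie on a common row or column, and zero otherwise. Steps across any edge are possible at rate $\alpha\ge1/4$, so the allowed step times become dense. Both the rescaled $h_c(0)$ and the envelope converge to

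$$H(s)=\sup_\gamma\Big[\int_0^s dB_u(\gamma_u)-\mathrm{length}(\gamma)\Big],$$

where $\gamma$ is a nearest-neighbor path with $\gamma_s=0$. With independent Brownian motions, this problem is known from the parabolic Anderson model [9].

In case (c), the number of fibers meeting a bounded region is tight. With probability tending to one they all cross the region completely and lie on distinct lines. In the limit, horizontal and vertical lines arrive with intensity $1/2$ per unit time and unit transverse distance. A path is a time-ordered chain of alternately horizontal and vertical lines. Its length is the total variation of the successive abscissae plus that of the successive ordinates, both starting from $0$. Deleting a line from a sequence never increases this length.

In each case $H(s)/s$ converges in probability to a constant $\lambda\ge0$. In cases (b) and (c) this follows from superadditivity as before, and the convergence also holds in mean. Joining two chains in case (c) requires deleting at most one line to restore alternation.

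In case (a), $\lambda$ is the speed $v$ at $l=\infty$. Indeed $\hat h_c\ge h_c(0)$. Conversely, a vertical fiber through the cell that attains $\hat h_c$, followed by a horizontal fiber through the origin, raises the origin above $\hat h_c$. The waiting time for these two fibers has a law independent of $c$.

We now show that the limits $j\to\infty$ and $s\to\infty$ commute:

$$\lambda_j\to\lambda .\tag{9}$$

This is analogous to the continuity of time constants in first-passage percolation [10].

For the upper bound, tile the plane by squares of side $\epsilon s$, rounded to whole cells, with $0<\epsilon<1$ and $s$ large. Let $X(Q,Q')$ be the best score of a path of duration $s$ from square $Q$ to square $Q'$. Cut a long path into such pieces and sum over its sequence of squares. Different time slabs are independent, so for any $\theta\ge1$ Jensen's inequality gives

$$\theta\lambda_j\le\ln\sum_{Q'}\mathbb E\,e^{\theta X(Q,Q')/s}.$$

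With the origin at the center of $Q$,

$$X(Q,Q')\le2\epsilon s+\min\big[H_j(s),\;H_j'(s)-\tfrac12\mathrm{dist}(Q,Q')\big].$$

For $s\ge\theta$, Eq. (8) gives $\mathbb Ee^{\theta H_j'(s)/s}\le e^{C\theta}$. Hence the squares farther away than a large constant times $s$ contribute at most $C_\epsilon$ in total, and there are at most $C_\epsilon$ other squares. Here $C_\epsilon$ does not depend on $\theta$, $s$ or $j$.

Let $j\to\infty$ and then $s\to\infty$, using Eq. (8) for uniform integrability. We get

$$\theta\limsup_j\lambda_j\le\ln\big[C_\epsilon\big(1+e^{\theta(\lambda+2\epsilon)}\big)\big].$$

Taking $\theta\to\infty$ and then $\epsilon\to0$ proves $\limsup\lambda_j\le\lambda$.

In cases (a) and (b), the lower bound follows from $v\ge m(c)/c$, the convergence at fixed rescaled time, and Fatou's lemma.

In case (c) we prove more. Let $L(s)$ be the best score in the line model when the return to the origin is also charged. Join $n$ best chains of duration $s$ end to end, breaking ties symmetrically. Their displacements are independent, symmetric and integrable, so the return costs $o(n)$ on average. Thus $\mathbb EL(ns)\ge n[\mathbb EH(s)-1]-o(n)$. Given $\epsilon>0$, we can therefore fix $s$ and a square $[-R,R]^2$ in which the best loop satisfies $\mathbb EL_R(s)-1>(\lambda-\epsilon)s$.

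Let also $c\to\infty$. An arrival drawn from $\mu_c$ is a fiber through the origin, inserted at a uniformly random time. The unscaled time $\tau$ since the previous arrival at the origin is exponential with unit mean, apart from an event of probability $O(1/c)$. Both of these fibers cross the whole square with probability tending to one.

Cut the interval between them into periods of length $sF_j$. In each period take the best alternating loop made of fibers that cross the whole square and miss the origin. Given $\tau$, the scores $L_i$ of these loops are independent, identically distributed and nonnegative, and they converge in law to $L_R(s)$. The loops can be joined to one another and to the two end fibers by deleting at most one fiber per junction. Since the top of the earlier fiber has slope at most $F_j$, this gives $P\ge\sum_i(L_i-1)-1$. By the law of large numbers,

$$\mathbb P\big[F_jP\ge(\lambda-\epsilon)\tau\big]\to1.\tag{10}$$

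Now $v\ge\int P\,d\mu_c$ implies $\liminf\lambda_j\ge\lambda$, which completes the proof of Eq. (9).

Define $\kappa_l=\lambda$ in case (b) and $K(0)=\lambda$ in case (c). Every sequence with $\min(l_j,l_jF_j)\to\infty$ has a subsequence of one of the three kinds, and $l_j=\infty$ is allowed. This gives the continuity of $K$ and Eq. (3). Case (b) gives Eq. (4), since a diagonal sequence also shows $\kappa_l\to\kappa_\infty$.

In the line model, always choosing the next perpendicular line within unit distance gains $1/2$ on average, at unit rate. Counting chains as in Eq. (5) gives $\mathbb Ee^{2H(s)}\le2\exp(e^2s/2)$. These two facts are the stated bounds on $K(0)$.

It remains to prove the lower bound in Eq. (2). For a neighbor $y$ of the origin,

$$\kappa_l\ge\mathbb E\max[B_1(0),B_1(y)-1]>0.08 .$$

By Eq. (4) there is $F_1\ge1$ such that $v-1\ge0.04/F$ for all $l$ and all $F\ge F_1$. By monotonicity, $v-1\ge0.04/F_1$ for smaller $F$. This settles the case $r=\min(l,1/F)<20$.

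If $r\ge20$, a fiber extends at least $\lfloor r/2\rfloor$ cells to one side of any of its cells. Move to the latest earlier perpendicular fiber through these cells, and repeat. Such steps occur at rate $\lfloor r/2\rfloor/2$ and gain at least $1/2$ each. Hence $v-1\ge r/16$.

We turn to the pores and the coordination number. For stiff fibers, with $F\to0$, $lF\to\infty$ and $c\to\infty$,

$$\mu_c(\rho P>a)\to e^{-a}\qquad(a>0).\tag{11}$$

Indeed, by Eq. (10) the variable $FP$ is asymptotically at least $K(0)\tau$, while its mean is at most $Fv\to K(0)$. So $FP-K(0)\tau\to0$ in mean. The exponential law observed in Ref. [2] is thus exact in this limit.

For flexible fibers, let $F\to\infty$ through the integers, so that all heights are integers. Let $c/F^2\to\infty$, with $l$ fixed or tending to infinity. Then

$$F\mu_c(\{i\})\to\kappa_l(1-q)^2q^{\,i-1}\quad(i\ge1),\qquad q+\frac1q=2+\frac{l-1}{l+1},\tag{12}$$

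where $0<q<1$, and

$$\frac{1-\bar n}{1-\rho}\to1-q .\tag{13}$$

For long fibers $q=(3-\sqrt5)/2$, and the limit in Eq. (13) is $(\sqrt5-1)/2$.

To derive these results, call a lattice edge *taut* at an arrival if its height difference has modulus at least $F$ just before or just after. Call the arrival *exceptional* for $x$ if $x$ belongs to a connected set of at least two taut edges. Let $\mathcal E(c)$ be the expected total height of the pores left at the origin by exceptional arrivals up to time $c$. The key estimate, proved below, is

$$\mathcal E(c)=o(c/F).\tag{14}$$

Fix neighbors $x,y$ and put $Z=h(y)-h(x)-F$. Consider an arrival with $Z\ge0$ just before or just after. If it is not exceptional for $x$, no other edge at $x$ or $y$ is taut. By $(*)$ there is then no pore at $y$, and the pore at $x$ is $Z^+$ if both cells are covered and zero otherwise.

At such arrivals $Z$ follows a simple rule: it steps by $\pm1$ at rate $\beta$ each, and is reset to $\min(Z,0)$ at rate $\alpha$. At an exceptional arrival it deviates from this rule by at most $P(x)+P(y)$, because $P(x)\ge Z^+$ whenever both cells are covered.

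Put $p_i=(F/c)\int_0^c\mathbb P(Z_t=i)\,dt$. The inequality $P(x)\ge Z^+$ also gives

$$\alpha\sum_{i\ge1}i\,p_i\le F(v-1)\le C.\tag{15}$$

Integrate the evolution equations for $\mathbb P(Z=i)$, $i\ge1$, and for $\mathbb EZ^+$. By Eq. (14) the deviations from the simple rule are negligible, and we obtain

$$\beta(p_{i+1}-2p_i+p_{i-1})-\alpha p_i=o(1),\qquad \alpha\sum_{i\ge1}i\,p_i\le\beta p_0+o(1).$$

The first relation at $i=1$ and Eq. (15) show that $p_0$ is bounded too. Every subsequential limit is a bounded solution of the recursion, so it equals $p_0q^i$, where $(1-q)^2/q=\alpha/\beta$. For this solution $\alpha\sum_i i\,p_0q^i=\beta p_0$. The second relation therefore shows that the first moments converge as well.

Each nonexceptional pore at the origin comes from exactly one of its four edges. Using Eq. (14) again,

$$\sum_{i\ge1} i\,\big|F\mu_c(\{i\})-4\alpha p_i\big|\to0 .$$

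Finally, $\sum_i iF\mu_c(\{i\})=F[m(c)/c-1]\to\kappa_l$. The upper bound here is Eq. (4). The lower bound follows from superadditivity over periods $sF^2$ with $s$ large. This fixes $p_0$ and proves Eq. (12). Summing over $i$ gives Eq. (13).

We now prove Eq. (14). Fix $s>0$, choose $t$ uniformly in $[0,c]$, and write

$$Y_u(x)=\frac{h_{t+uF^2}(x)-h_t(0)-uF^2}{F}=Y_0(x)+B_u(x)+A_u(x).$$

Here $B$ is the rescaled centered coverage and $A$ is the rescaled pore height accumulated since time $t$. The function $m(c)-c$ is nondecreasing and at most $(v-1)c$. Averaging over $t$ therefore gives

$$\mathbb EA_u(x)\le[\kappa_l+o(1)]\,u.\tag{16}$$

By Eq. (15), at any fixed $u$ the values of $Y_u$ at two given neighbors differ by at most $1$ with probability tending to one.

We first show that long ramps are rare. Let $\mathcal R_k(x)$ be the event that $Y_u(y)-Y_u(x)\ge k-1$ for some $u\le s$ and some $y$ with $|y-x|=k$. Stop at the first such time and cut the next unit of time into $k$ equal slots. Connect $x$ to $y$ by making one step per slot, at its beginning or its end, whichever collects more.

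As $F\to\infty$, each slot contributes the larger of two Brownian increments. These contributions are independent, with mean at least $(2\pi k)^{-1/2}$ and variance at most $2/k$. The ramp pays for all but one of the steps. For large $k$, therefore, $A(x)$ increases by $\sqrt k/3$ with conditional probability at least $1/2$. By Eq. (16),

$$\limsup\mathbb P[\mathcal R_k(x)]\le C(s+1)/\sqrt k.\tag{17}$$

Next we show that $A(x)$ is tight with continuous limits. Take a short interval $[u,u']\subset[0,s]$. Let $\omega$ be the largest oscillation of $B(z)$ on it, over $|z-x|\le k$, and suppose $(k+2)\omega<1$. Trace the height back from $(x,u')$, stepping to the higher neighbor given by $(*)$ whenever there is a pore. If the trace is at $(z,w)$ after $J$ steps within this ball, then

$$Y_{u'}(x)\le Y_w(z)-J+(J+1)\omega .$$

Off $\mathcal R_k(x)$ the trace cannot reach distance $k$. If it did, we would have $Y_{u'}(x)<Y_w(x)-1+(k+1)\omega$, whereas $Y_{u'}(x)\ge Y_w(x)-\omega$. So it stays in the ball until time $u$. If neighboring values of $Y_u$ there differ by at most $1$, it follows that

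$$A_{u'}(x)-A_u(x)\le(k+1)\omega .$$

Apply this on a fine fixed grid of times. Since $A(x)$ is monotone, Eq. (17) gives the claim.

Pass to a subsequence along which $(Y_0,B,A)$ converges in law at all cells. By Skorokhod's theorem we may take the convergence to be almost sure and uniform in $u\le s$. The limit has the following properties.

- $B$ is the Brownian field of case (b), and its increments are independent of the past of $(Y,B,A)$.
- Neighboring values of $Y$ differ by at most $1$. We call an edge taut when the difference is exactly $1$.
- $A(x)$ is continuous and, by $(*)$, increases only when some neighbor of $x$ is higher by $1$.
- By Eq. (17), there is almost surely no time at which an infinite ascending path of taut edges starts from $x$.

Let $\mathcal C_x$ be the closed set of times at which $x$ belongs to a connected set of at least two taut edges. We claim that the measure $dA(x)$ does not charge $\mathcal C_x$. Reiman and Williams [11] proved the corresponding boundary property for reflecting Brownian motion in an orthant. Our system is infinite, so we give a direct argument.

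For a two-edge path $x,y,z$ and any fixed signs, put

$$U=\big(Y(x)-Y(y)\pm1,\;Y(z)-Y(y)\pm1\big).$$

Its Brownian part has variances $1+1/l$ per unit time. The covariance is $1/2$ if the edges are collinear and $1/l$ if they are perpendicular. It is therefore nondegenerate, and we make it standard by a linear change of coordinates. The drift of $U$ has finite mean variation by Eq. (16).

Apply Itô's formula to $(\epsilon^2+|U|^2)^{1/2}$, now using the Euclidean norm. This function has bounded gradient, and its Laplacian is at least $(\epsilon^2+|U|^2)^{-1/2}$. Letting $\epsilon\to0$ gives

$$\mathbb E\int_0^s\frac{du}{|U_u|}<\infty .$$

Now apply Itô's formula to $\epsilon f(U/\epsilon)$, where $f$ is smooth, supported in the unit disk, and equal to one coordinate near $0$. The Laplacian is at most $C\,1_{\{|U|\le\epsilon\}}/|U|$, so its integral vanishes as $\epsilon\to0$. The boundary terms and the stochastic integral vanish too. What remains says that the drift of $U$, restricted to $\{U=0\}$, is zero on every time interval. Hence

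$$dA(x)=dA(y)=dA(z)\quad\text{on the times when }xy\text{ and }yz\text{ are both taut.}\tag{18}$$

At $dA(x)$-almost every time in $\mathcal C_x$, some neighbor $y$ is higher by $1$, and the edge $xy$ adjoins another taut edge. On these times $dA(x)=dA(y)$ by Eq. (18), and they lie in $\mathcal C_y$. So $y$ in turn has a neighbor higher by $1$. Iteration produces an infinite ascending taut path, which is impossible. The claim follows.

Let $\Delta$ be the part of $A_s(0)$ due to exceptional arrivals, before taking the limit. By uniform convergence, these arrivals eventually lie in any neighborhood of $\mathcal C_0$. Hence $\Delta\to0$ almost surely. Equation (16) and Fatou's lemma, applied to $A_s(0)-\Delta$, give

$$\limsup\mathbb E\Delta\le\kappa_ls-\mathbb EA_s(0),$$

where $A$ on the right is the limit process.

In the limit, $Y_s(0)$ is at least $Y_0(y)$ plus the score of any path ending at $y$. Choose a best path for $H(s)$. Its endpoint is independent of $Y_0$ and has finite mean distance from the origin. Each $Y_0(y)$ is bounded by $|y|$ and has mean zero by reflection symmetry. Thus $\mathbb EA_s(0)=\mathbb EY_s(0)\ge\mathbb EH(s)$.

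Averaging over $t$ also gives $\mathbb E\Delta\ge(sF/c)[\mathcal E(c)-\mathcal E(sF^2)]$, and $\mathcal E(sF^2)\le CsF=o(c/F)$. Therefore

$$\limsup F\mathcal E(c)/c\le\kappa_l-\mathbb EH(s)/s .$$

The right side tends to zero as $s\to\infty$. This proves Eq. (14).

Finally we consider the crossover coverage and the roughness, with $F$ no longer required to be an integer. At $c=sF^2$ the convergence in case (b) extends to all moments, by Eq. (7) and because $h$ is at least the local coverage. As $F\to\infty$,

$$\frac{m(c)-c}{F}\to\Phi(s)=\mathbb EH(s),\qquad\frac{\sigma^2}{c}\to\Sigma(s)=\frac{\operatorname{Var}H(s)}{s}.\tag{19}$$

We know that $\Phi(s)/s\to\kappa_l$ as $s\to\infty$. For $s\le1$, Brownian scaling maps the problem to unit time with cost $s^{-1/2}$ per step. Let $H'$ be the limit with cost $1/2$. Any path that moves pays at least $s^{-1/2}-1/2$ more than it does in $H'$, so

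$$\Phi(s)\le\sqrt s\;\mathbb E\big[H'(1)-B_1(0)+\tfrac12-s^{-1/2}\big]^+\le Ce^{-1/\sqrt s}.$$

For $c\le sF^2$, superadditivity bounds $m(c)/c-1$ by twice its value at $sF^2$. Thus the pore volume per fiber is a vanishing fraction of its bulk value if $c/F^2\to0$, and it approaches the bulk value if $c/F^2\to\infty$. The crossover is at $c$ of order $F^2$. The fit $c_0\approx1+2F$ of Ref. [2] can describe only moderate flexibilities.

The roughness satisfies

$$\Sigma(s)<1\quad\text{for every }s>0.\tag{20}$$

Indeed, $H(s)$ is a supremum of affine Gaussian functionals, each of variance $s$. The Gaussian Poincaré inequality gives $\operatorname{Var}H(s)\le s$, with equality only if $H(s)$ is itself affine. An affine functional that dominates both $B_s(0)$ and $B_s(y)-1$, for a neighbor $y$, would differ from each by a constant. This is impossible.

On the other hand, at fixed $c$ the height decreases to the Poisson local coverage as $F\to\infty$, so $\sigma^2\to c$. At every sufficiently high coverage, fibers with $F=\sqrt{c/s}$ therefore give a surface that is smoother, by a fixed factor, than that of infinitely flexible fibers. The form $\sigma^2\approx c\,[A(F)+B(c)]$ of Ref. [1], with amplitude $A(F)\ge0$ decaying to zero, would make the most flexible fibers the smoothest. It cannot hold over the whole range of $F$.

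To summarize, the bulk void ratio of the deposition model is of order $\min(l,1/F)$ for all parameters. When $l$ and $lF$ are large, the density is $F/[F+K(F)]$ with $K$ bounded above and away from zero. The pore distribution is known exactly in both limits, and for very flexible fibers so is the relation between coordination number and density. The crossover coverage grows as $F^2$, and roughness does not decrease monotonically with flexibility. We have not found $K$ or $\kappa_l$ in closed form, and Eqs. (12) and (13) are proved only for integer $F$. The pore distribution at intermediate $F$ and the percolation threshold at low coverage are not treated here.
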